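# A short proof of Szőke's theorem on the quantization of compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half-form quantization of a compact, irreducible, simply connected Riemannian symmetric space, using its adapted Kähler structures, gives a field of Hilbert spaces over the upper half plane. Szőke proved that this field can be projectively flat only for group manifolds. We give a short proof. The heat equation and the equality case of the Cauchy–Schwarz inequality show that a certain potential is constant. One Laurent coefficient of this potential then shows that the space is a group.

## 0. Introduction

Consider a free particle on a compact, simply connected Riemannian symmetric space $M$. Its phase space $N\approx TM$ carries a family of Kähler structures, the adapted ones, indexed by the upper half plane $S$ ([LSz1]). For each $s\in S$, geometric quantization with the half-form correction yields a Hilbert space $H^{corr}_s$. It consists of the holomorphic $L^2$ sections of the prequantum line bundle twisted by a square root of the canonical bundle. One would like to identify these spaces with one another canonically, at least up to scalars.

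Lempert and Szőke [LSz2] assemble the spaces into a field of Hilbert spaces $H^{corr}\to S$ with a connection. The field is *flat* if the curvature operators vanish, and *projectively flat* if they are multiplications by functions on $S$. In either case parallel transport provides the desired identification. Our subject is the following theorem.

**Theorem 0.1** (Szőke [Sz]). *If the field $H^{corr}\to S$ of a compact, irreducible, simply connected Riemannian symmetric space $M$ is projectively flat, then $M$ is a group manifold. That is, $M$ is isometric to a compact, connected, simple, simply connected Lie group with a biinvariant metric.*

The proof is completed in Sect. 5. Group manifolds have flat fields by [LSz2, Theorem 11.3.1], so one obtains, as in [Sz]:

**Corollary 0.2.** *For a compact, irreducible, simply connected Riemannian symmetric space $M$, the following are equivalent: $H^{corr}$ is projectively flat; $H^{corr}$ is flat; $M$ is a group manifold.*

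Theorem 0.1 was first proved for spheres in [LSz2], then for all spaces of rank one in [LSz3]. The general proof in [Sz], the only one we know of, starts from a curvature formula of [LSz2] involving integrals of spherical functions. It compares the asymptotics of these integrals as $\tau=\operatorname{Im}s$ tends to $0$ and to $\infty$. The second limit requires estimates on weights, the Cartan–Helgason theorem and Harish-Chandra's $\mathbf c$-function. The Gindikin–Karpelevič formula turns the comparison into an identity between products of gamma functions, which is analyzed with Carlson's theorem. Results of Araki and Loos on root multiplicities conclude the argument.

We start from the same curvature formula, but need neither the limit $\tau\to\infty$ nor any of the tools just listed. Let $J^2$ be the Jacobian of the exponential map of the noncompact dual of $M$. Put $V=\Delta J/J$, where $\Delta$ is the Euclidean Laplacian of the tangent space. Projective flatness implies that $V$ is uncorrelated with every spherical function, with respect to certain measures that concentrate at the origin as $\tau\to0$. But a linear combination of spherical functions can reproduce the leading Taylor term of $V-V(0)$. That term would then have zero variance, so $V$ must be constant. This is the new step.

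The remaining ingredients have precedents. The potential $V$ comes from a formula of Helgason [He2, Ch. II, Theorem 3.15]. The link between half-forms and the heat equation was found, for groups, by Hall [Ha]. It is also known that $V$ is constant only in the group case: see Hall and Stenzel [HS, Sect. 2] and the discussion in [HM, Sect. 3], and compare [Ma]. We include a direct proof of this fact that uses only the highest restricted root.

Sect. 1 fixes notation, and Sect. 2 expresses the curvature through $V$. Sect. 3 constructs the combinations of spherical functions, and Sect. 4 shows that $V$ is constant. Sect. 5 deduces the theorem.

## 1. Notation

### 1.1. The space and its dual

The facts in this subsection are standard; see [He1]. Let $M$ be compact, irreducible and simply connected, of dimension $m$. Write $M=U/K$, where $U$ is compact, connected, simply connected and semisimple, and $K$ is the fixed group of an involution $\theta$. The metric comes from an $\operatorname{Ad}U$-invariant inner product on the Lie algebra $\mathfrak u$. There are two cases: either $\mathfrak u$ is simple, and then so is $\mathfrak u_{\mathbb C}$, or $M$ is a group manifold.

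Extend $\theta$ holomorphically to the complexification $U_{\mathbb C}$. Let $\mathfrak u=\mathfrak k+\mathfrak p_*$ be the decomposition into its $\pm1$ eigenspaces. Put $\mathfrak p=i\mathfrak p_*$ and $\mathfrak g=\mathfrak k+\mathfrak p$. Then $\mathfrak g$ is a real form of $\mathfrak u_{\mathbb C}$; let $G\subset U_{\mathbb C}$ be the corresponding connected subgroup. We transfer the inner product from $\mathfrak u$ to $\mathfrak g$ by $Z+\zeta\mapsto Z+i\zeta$, for $Z\in\mathfrak k$, $\zeta\in\mathfrak p_*$. On $\mathfrak g$ the operator $\operatorname{ad}X$ is skew-symmetric for $X\in\mathfrak k$ and symmetric for $X\in\mathfrak p$.

The map $X\mapsto(\exp X)K$ identifies $\mathfrak p$ diffeomorphically with the dual symmetric space $G/K$. In these coordinates the metric of $G/K$ at $X$ is $\langle A_X\,\cdot\,,A_X\,\cdot\,\rangle$, where
$$
A_X=\frac{\sinh\operatorname{ad}X}{\operatorname{ad}X}\Big|_{\mathfrak p}\ \ge\ \mathrm{Id}
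$$
([He1, Ch. IV, Theorem 4.1]). We write $L$ for the Laplace–Beltrami operator of this metric. The symbols $\nabla$, $\operatorname{div}$, $\Delta$ and $dX$ refer to the Euclidean metric of $\mathfrak p$. A function on $\mathfrak p$ is called *invariant* if it is $\operatorname{Ad}K$-invariant. The functions
$$
J(X)=(\det A_X)^{1/2},\qquad V=\frac{\Delta J}{J}
$$
are real analytic and invariant, and $J\ge J(0)=1$.

### 1.2. Spherical functions

An irreducible unitary representation $\delta$ of $U$ is *spherical* if it has a $K$-fixed unit vector $v$. The $K$-fixed vectors then form the line $\mathbb Cv$ ([He2, Ch. IV–V]). Extend $\delta$ holomorphically to $U_{\mathbb C}$ and put
$$
f_\delta(g)=\langle\delta(g)v,v\rangle,\qquad \varphi_\delta(X)=f_\delta(\exp X)\quad(X\in\mathfrak p).
$$
The function $\varphi_\delta$ is invariant and $\varphi_\delta(0)=1$. It is positive because $\delta_*(X)$ is Hermitian. The trivial representation gives the constant function $1$.

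Let $X_1,\dots,X_m$ be an orthonormal basis of $\mathfrak p$. The vector $\sum\delta_*(X_j)^2v$ is $K$-fixed, so it equals $\lambda_\delta v$ for a constant $\lambda_\delta$. Adding the second derivatives of $f_\delta$ along the geodesics $t\mapsto g\exp(tX_j)K$ gives
$$
L\varphi_\delta=\lambda_\delta\varphi_\delta.\tag{1.2.1}
$$

Call a smooth function on $\mathfrak p$ *moderate* if it and each of its partial derivatives has a bound of the form $Ce^{C|X|}$. Moderate functions form an algebra. Both $\varphi_\delta$ and $J^2$ extend to entire functions of exponential type, so they are moderate by Cauchy's estimates. Since $J^2\ge1$, the functions $J$, $1/J$ and $V$ are moderate too.

## 2. Curvature and the heat equation

### 2.1. The curvature criterion

The following is all that we use about $H^{corr}$ in proving Theorem 0.1. It is [LSz2, Theorem 9.2.1, Lemma 11.2.1 and Sect. 12.1], as summarized in [LSz3, Sect. 2].

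**Theorem 2.1.1** (Lempert–Szőke). *For a spherical representation $\delta$ with character $\chi_\delta$, and $\tau=\operatorname{Im}s$, let*
$$
p_\delta(s)=\tau^{-m/2}\int_{\mathfrak p_*}\int_K e^{-|\zeta|^2/\tau}\,\chi_\delta\big(k\exp(-2i\zeta)\big)\,
\det\Big(\frac{\sin2\operatorname{ad}\zeta}{\operatorname{ad}\zeta}\Big|_{\mathbb C\otimes\mathfrak p_*}\Big)^{1/2}dk\,d\zeta,
$$
*where $dk$ is normalized Haar measure. Then $H^{corr}\to S$ is projectively flat if and only if $\bar\partial\partial\log p_\delta$ is the same for all $\delta$.*

Substitute $X=-2i\zeta\in\mathfrak p$. The determinant becomes $2^mJ(X)^2$. Since $\int_K\delta(k)\,dk$ is the orthogonal projection onto $\mathbb Cv$, the integral of the character over $K$ is $\varphi_\delta(X)$. Hence $p_\delta(s)$ is a positive constant times $I_\tau(\varphi_\delta)$, where for moderate $F$ we set
$$
I_\tau(F)=\int_{\mathfrak p}\gamma_\tau JF\,dX,\qquad \gamma_\tau(X)=(4\pi\tau)^{-m/2}e^{-|X|^2/4\tau}.
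$$
A harmonic function of $s$ that depends only on $\tau$ is affine in $\tau$. So projective flatness means that, for every $\delta$,
$$
\frac{d}{d\tau}\log\frac{I_\tau(\varphi_\delta)}{I_\tau(1)}\quad\text{is independent of }\tau.\tag{2.1.1}
$$

### 2.2. The derivative of $I_\tau(\varphi_\delta)$

**Proposition 2.2.1.** *For every spherical $\delta$,*
$$
\frac d{d\tau}I_\tau(\varphi_\delta)=\lambda_\delta I_\tau(\varphi_\delta)+I_\tau(V\varphi_\delta).
$$

*Proof.* Write $\varphi=\varphi_\delta$. By invariance, for all $Z\in\mathfrak k$,
$$
0=\langle\nabla\varphi(X),[X,Z]\rangle=\langle[X,\nabla\varphi(X)],Z\rangle .
$$
Since $[X,\nabla\varphi(X)]$ lies in $\mathfrak k$, it vanishes. Thus $A_X$ fixes $\nabla\varphi(X)$, and the Riemannian gradient of $\varphi$ equals the Euclidean one. The Riemannian volume is $J^2dX$, so we obtain Helgason's formula
$$
L\varphi=J^{-2}\operatorname{div}(J^2\nabla\varphi)=J^{-1}\Delta(J\varphi)-V\varphi .
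$$
By (1.2.1), $\Delta(J\varphi)=(\lambda_\delta+V)J\varphi$.

Now differentiate $I_\tau(\varphi)$ under the integral sign, use $\partial_\tau\gamma_\tau=\Delta\gamma_\tau$, and integrate by parts twice. This is legitimate because $J\varphi$ is moderate. The result is $\int\gamma_\tau\Delta(J\varphi)\,dX=I_\tau((\lambda_\delta+V)\varphi)$. ∎

## 3. Linear combinations of spherical functions

From now on, $O$-terms refer to $X\to0$.

**Proposition 3.1.** *Let $P$ be an invariant homogeneous polynomial of degree $n$ on $\mathfrak p$. Then some finite linear combination $f$ of the $\varphi_\delta$ satisfies $f(X)=P(X)+O(|X|^{n+1})$.*

*Proof.* Since $\operatorname{ad}$ is injective on $\mathfrak u_{\mathbb C}$, there is a homogeneous complex polynomial $Q$ of degree $n$ on $\operatorname{End}(\mathfrak u_{\mathbb C})$ with $Q(2\operatorname{ad}X)=P(X)$ for $X\in\mathfrak p$. As $P$ is invariant, we may average over $K$ and assume that $Q$ is invariant under conjugation by $\operatorname{Ad}K$. Using the Cartan map $g\mapsto g\theta(g)^{-1}$, define
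$$
F(g)=Q\big(\operatorname{Ad}(g\,\theta(g)^{-1})-\mathrm{Id}\big),\qquad g\in U_{\mathbb C}.
$$
Then $F(k_1gk_2)=F(g)$ for $k_1,k_2\in K$, and for $X\in\mathfrak p$
$$
F(\exp X)=Q(e^{2\operatorname{ad}X}-\mathrm{Id})=P(X)+O(|X|^{n+1}).
$$

The matrix coefficients of finite dimensional holomorphic representations of $U_{\mathbb C}$ form an algebra. It contains the entries of $\operatorname{Ad}(g)$ and of $\operatorname{Ad}(\theta(g))^{-1}$, hence it contains $F$. So $F$ is a finite sum of functions $\langle\delta(g)a,b\rangle$ with $\delta$ irreducible and unitary on $U$.

Averaging over $K$ on both sides leaves $F$ unchanged, and replaces $a$ and $b$ by their projections onto the $K$-fixed vectors. Each summand thus becomes $0$ or a multiple of $f_\delta$. Take $f=F\circ\exp$. ∎

## 4. The limit $\tau\to0$

**Proposition 4.1.** *Let $F$ be moderate and $F(X)=P(X)+O(|X|^{n+1})$, where $P$ is a homogeneous polynomial of degree $n\ge0$, possibly zero. Then*
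$$
\lim_{\tau\to0}\tau^{-n/2}I_\tau(F)=\int_{\mathfrak p}\gamma_1P\,dX .
$$
*In particular, $I_\tau(F)\to F(0)$ for every moderate $F$.*

*Proof.* Rescaling gives
$$
\tau^{-n/2}I_\tau(F)=\int_{\mathfrak p}\gamma_1(X)\,\tau^{-n/2}(JF)(\sqrt\tau X)\,dX .
$$
The integrand tends to $\gamma_1P$. Since $|JF|\le C|X|^ne^{C|X|}$ for some $C$, the integrand is dominated by $C\gamma_1|X|^ne^{C|X|}$ when $\tau\le1$. ∎

**Theorem 4.2.** *If $H^{corr}\to S$ is projectively flat, then $V$ is constant.*

*Proof.* Put $W=V-V(0)$. By Proposition 2.2.1, applied to $\delta$ and to the trivial representation,
$$
\frac{d}{d\tau}\log\frac{I_\tau(\varphi_\delta)}{I_\tau(1)}-\lambda_\delta
=\frac{I_\tau(W\varphi_\delta)}{I_\tau(\varphi_\delta)}-\frac{I_\tau(W)}{I_\tau(1)} .
$$
The left side is independent of $\tau$ by (2.1.1). The right side tends to $0$ as $\tau\to0$ by Proposition 4.1. So both sides vanish, and
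$$
I_\tau(1)\,I_\tau(Wf)=I_\tau(W)\,I_\tau(f),\qquad\tau>0,\tag{4.1}
$$
for $f=\varphi_\delta$. By linearity, (4.1) holds for all finite linear combinations $f$ of the $\varphi_\delta$.

Suppose $W\not\equiv0$. Since $W$ is real analytic, its Taylor series at $0$ has a lowest nonzero homogeneous term $P$. This polynomial is real and invariant, of degree $n\ge1$. Take $f$ from Proposition 3.1. Then $W$, $f$ and $Wf$ have leading terms $P$, $P$ and $P^2$. Divide (4.1) by $\tau^n$ and let $\tau\to0$. Proposition 4.1 gives
$$
\int_{\mathfrak p}\gamma_1P^2\,dX=\Big(\int_{\mathfrak p}\gamma_1P\,dX\Big)^2 .
$$
Thus $P$ has variance zero for the Gaussian probability measure $\gamma_1dX$, so $P$ is constant. This is impossible for a nonzero homogeneous polynomial of positive degree. ∎

## 5. The highest restricted root and the proof of Theorem 0.1

Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace, identified with its dual by the inner product. Let $\mathfrak m$ be its centralizer in $\mathfrak k$. We have the restricted root decomposition
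$$
\mathfrak g=\mathfrak m+\mathfrak a+\sum_{\beta\in\Sigma}\mathfrak g_\beta,\qquad m_\beta=\dim_{\mathbb R}\mathfrak g_\beta .
$$
Choose $H_0\in\mathfrak a$ at which the roots take distinct nonzero values, and let $\Sigma^+$ consist of the roots that are positive at $H_0$. Let $\alpha$ be the root with the largest value. After scaling $H_0$,
$$
\alpha(H_0)=1,\qquad 0<\beta(H_0)<1\quad\text{for }\beta\in\Sigma^+\setminus\{\alpha\}.\tag{5.1}
$$

**Proposition 5.1.** *If $V$ is constant, then $m_\alpha=2$.*

*Proof.* We use two standard formulas on the chamber of $\mathfrak a$ containing $H_0$ ([He2, Ch. II, §3]):
$$
J=\prod_{\beta\in\Sigma^+}\Big(\frac{\sinh\beta}{\beta}\Big)^{m_\beta/2},\qquad
\Delta F=\Delta_{\mathfrak a}F+\sum_{\mu\in\Sigma^+}m_\mu\frac{\langle\mu,\nabla_{\mathfrak a}F\rangle}{\mu}\quad(F\text{ invariant}).
$$
The first is read off from the eigenvalues of $A_X$, and the second is the Euclidean Laplacian in polar coordinates. With $\ell(z)=\coth z-1/z$, we have $\nabla_{\mathfrak a}\log J=\frac12\sum m_\beta\,\ell(\beta)\,\beta$. Therefore
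$$
V=\frac12\sum_{\beta\in\Sigma^+}m_\beta|\beta|^2\ell'(\beta)
+\frac14\sum_{\beta,\mu\in\Sigma^+}m_\beta m_\mu\langle\beta,\mu\rangle\,\ell(\beta)\Big(\ell(\mu)+\frac2\mu\Big).
$$
So $V(zH_0)$, defined for $z>0$, extends to a meromorphic function of $z\in\mathbb C$.

The poles of $\ell$ are the nonzero integer multiples of $i\pi$, and they are simple with residue $1$. By (5.1), the functions $\ell(z\beta(H_0))$ with $\beta\ne\alpha$ are holomorphic at $z=i\pi$. Only the terms $\ell'(\alpha)$ and $\ell(\alpha)^2$ therefore have a double pole there, and the coefficient of $(z-i\pi)^{-2}$ in $V(zH_0)$ is
$$
\Big(-\frac{m_\alpha}2+\frac{m_\alpha^2}4\Big)|\alpha|^2=\frac{m_\alpha(m_\alpha-2)}4\,|\alpha|^2 .
$$
If $V$ is constant, this coefficient vanishes. ∎

The next statement is a case of the familiar fact that $\mathfrak m$ acts irreducibly on the highest restricted weight space of an irreducible representation.

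**Proposition 5.2.** *If $m_\alpha=2$, then $\mathfrak u_{\mathbb C}$ is not simple.*

*Proof.* Let $E_1,E_2$ be an orthonormal basis of $\mathfrak g_\alpha$, and put $E=E_1+iE_2\in\mathfrak g\oplus i\mathfrak g=\mathfrak u_{\mathbb C}$. On the plane $\mathfrak g_\alpha$, the algebra $\mathfrak m$ acts by skew-symmetric maps and $\mathfrak a$ acts by scalars. Both therefore preserve the line $\mathbb CE$. By (5.1), $[\mathfrak g_\beta,E]=0$ for $\beta\in\Sigma^+$.

By the Poincaré–Birkhoff–Witt theorem, the ideal generated by $E$ is then spanned by $E$ and its iterated brackets with vectors in the negative root spaces. These brackets lie in eigenspaces of $\operatorname{ad}H_0$ with eigenvalues less than $1$. So the ideal meets the eigenspace $\mathbb CE_1+\mathbb CE_2$ of eigenvalue $1$ only in $\mathbb CE$. It is a nonzero proper ideal. ∎

### Proof of Theorem 0.1

Suppose $H^{corr}\to S$ is projectively flat. By Theorem 4.2, $V$ is constant. By Propositions 5.1 and 5.2, $\mathfrak u_{\mathbb C}$ is not simple. This excludes the first of the two cases in Sect. 1.1, so $M$ is a group manifold. ∎

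## References

[Ha] B. C. Hall, *Geometric quantization and the generalized Segal–Bargmann transform for Lie groups of compact type*, Comm. Math. Phys. **226** (2002), 233–268.

[HM] B. C. Hall, J. J. Mitchell, *The Segal–Bargmann transform for noncompact symmetric spaces of the complex type*, J. Funct. Anal. **227** (2005), 338–371; arXiv:quant-ph/0409118.

[HS] B. C. Hall, M. B. Stenzel, *Sharp bounds for the heat kernel on certain symmetric spaces of non-compact type*, Contemp. Math. **317**, Amer. Math. Soc., 2003, 117–135.

[He1] S. Helgason, *Differential geometry, Lie groups, and symmetric spaces*, Amer. Math. Soc., Providence, 2001.

[He2] S. Helgason, *Groups and geometric analysis*, Amer. Math. Soc., Providence, 2002.

[LSz1] L. Lempert, R. Szőke, *A new look at adapted complex structures*, Bull. Lond. Math. Soc. **44** (2012), 367–374.

[LSz2] L. Lempert, R. Szőke, *Direct images, fields of Hilbert spaces, and geometric quantization*, Comm. Math. Phys. **327** (2014), 49–99; arXiv:1004.4863.

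[LSz3] L. Lempert, R. Szőke, *Curvature of fields of quantum Hilbert spaces*, Quart. J. Math. **66** (2015), 645–657; arXiv:1204.0963.

[Ma] D. G. Maher, *Wrapping Brownian motion and heat kernels II: symmetric spaces*, J. Lie Theory **24** (2014), 761–790; arXiv:1005.4747.

[Sz] R. Szőke, *Quantization of compact Riemannian symmetric spaces*, arXiv:1609.03794 (2016).
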